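# A short proof of the amplitude bounds for finite-gap solutions of the focusing Nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola and Tovbis found the maximum and the nonzero critical points of the amplitude of a finite-gap solution of the focusing Nonlinear Schrödinger equation, viewed as a function of the phases. They also found the minimum when one band is longer than all the others together. We give a short proof of their full theorem. Factoring the Lax matrix over the quaternions shows that, for all phases, the amplitude is the length of a sum of vectors in $\mathbb R^3$ whose lengths are the half-lengths of the bands. Both bounds then follow from the triangle inequality. The critical points are located by the maximum principle.

## 1. Introduction

The focusing Nonlinear Schrödinger equation (fNLS)
$$
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0 \tag{1-1}
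$$
has a family of quasi-periodic solutions, due to Its and Kotlyarov [IK], that are parametrized by spectral bands and real phases. These finite-gap solutions serve as models of rogue waves [BET], so it is important to know how large they can be when the bands are prescribed.

The answer is half of the total length of the bands. It was obtained in genus two by Wright [W1] and in every genus by Bertola and Tovbis [BT]. The proof in [BT] starts from the Riemann–Hilbert Problem (RHP) of [TVZ], [KMM]. It locates the critical points of the amplitude by an analysis of divisors and computes the critical values by deforming the Riemann surface. A sharp lower bound then comes from degenerating the surface and a continuity argument.

Wright [W2] gave another proof of the upper bound, based on commuting flows of polynomial Lax matrices. He has recently simplified this method and applied it to the modified KdV and sine-Gordon equations [W3], [W4]. There one constructs the flows, shows by compactness that a maximum exists, and uses the critical point equations to factor the spectral polynomial at the maximum.

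Both approaches reach the bound through critical points. The main observation of this paper is that *the Lax matrix, regarded as a quaternionic polynomial, factors for every value of the phases, and one coefficient of the factorization gives the upper and the lower bound at once*. This argument needs no flows, derivatives or compactness. The factorization of quaternionic polynomials is classical [N], [GM], [HSS]. Its use here is analogous to the known estimate of multi-soliton solutions by successive Darboux transformations; see [GMM, Section 3] and the references there.

**Description of results.** Let $g\ge1$. Let $\gamma_j=[\bar\alpha_j,\alpha_j]$, $j=0,\dots,g$, be disjoint vertical segments, oriented upwards, with $\alpha_j=a_j+ib_j$ and $b_j>0$. Put $b=\sum_{j=0}^g b_j$. Let $\mathcal R$ be the Riemann surface of
$$
R(z)=\Big(\prod_{j=0}^g(z-\alpha_j)(z-\bar\alpha_j)\Big)^{1/2},
$$
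with branchcuts $\gamma_j$ and $R\sim z^{g+1}$ at the point $\infty_+$ of the main sheet. We write $\Theta$ for its Theta function, $\mathbf u$ for the Abel map based at $\bar\alpha_0$, and $\mathbf u_\infty=\mathbf u(\infty_+)$. The conventions are those of [BT] and are recalled in Appendix A. Define
$$
f(\Omega)=\frac{\Theta(2\mathbf u_\infty+\Omega)\,\Theta(0)}{\Theta(2\mathbf u_\infty)\,\Theta(\Omega)},\qquad \Omega\in\mathbb T^g=\mathbb R^g/\mathbb Z^g. \tag{1-2}
$$
The finite-gap solution with initial phases $\Omega^0\in\mathbb R^g$ has amplitude $|\psi_{\Omega^0}(x,t)|=b\,|f(Vx+Wt+\Omega^0)|$, where $V,W\in\mathbb R^g$ depend only on the bands.

**Theorem 1.1** (Bertola–Tovbis [BT]).

1. *We have $\max_{\mathbb T^g}|f|=f(0)=1$. Consequently $|\psi_{\Omega^0}(x,t)|\le|\psi_0(0,0)|=b$ for all real $x,t,\Omega^0$.*

2. *A point at which $f\ne0$ is critical for $|f|$ if and only if it is a half-period. At every half-period $\mathbf h\in\frac12\mathbb Z^g$,*
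$$
f(\mathbf h)=\frac1b\Big(b_0+\sum_{j=1}^g(-1)^{2h_j}b_j\Big). \tag{1-3}
$$

3. *If $b_m>\sum_{j\ne m}b_j$ for some $m\in\{0,\dots,g\}$, then*
$$
\min_{\mathbb T^g}|f|=\frac1b\Big(b_m-\sum_{j\ne m}b_j\Big). \tag{1-4}
$$

Section 2 connects $f$ with the RHP and the Lax matrix, and shows that $f$ is well defined. Theta functions are not used after that. In Section 3 we read off (1-3) from an elementary solution of the RHP. Section 4 completes item 2. Items 1 and 3 are proved in Section 5, independently of Section 4. Besides basic complex analysis, we assume only the textbook facts listed in Appendix A.

## 2. The RHP and the Lax matrix associated with $f$

For a scalar function $y$, write $y^*(z)=\overline{y(\bar z)}$. The subscripts $+$ and $-$ denote boundary values on the left and right of a cut, and $\sigma_3=\operatorname{diag}(1,-1)$. For $\Omega\in\mathbb R^g$ put $w_0=1$, and put $w_j=e^{2\pi i\Omega_j}$ and $\partial_j=\partial/\partial\Omega_j$ for $j\ge1$.

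The RHP asks for a matrix $Y$, analytic off the cuts and $O(|z-e|^{-1/4})$ at each branchpoint $e$, such that
$$
Y_+=Y_-J_j\ \text{ on }\gamma_j,\qquad J_j=\begin{pmatrix}0&w_j\\-w_j^{-1}&0\end{pmatrix},\qquad Y=\mathbf 1+\frac{Y_1}{z}+\cdots\ \text{ as }z\to\infty. \tag{2-1}
$$
We shall use repeatedly that a function with no jump on $\gamma_j$, and of size $O(|z-e|^{-1/2})$ at its endpoints, is analytic near $\gamma_j$. With Liouville's theorem, this shows that $\det Y=1$ and that the solution is unique.

For a row $(y_1,y_2)$, the jump condition reads
$$
y_{1+}=-w_j^{-1}y_{2-},\qquad y_{2+}=w_j\,y_{1-}. \tag{2-2}
$$
The reflection $z\mapsto\bar z$ preserves each side of $\gamma_j$, and $|w_j|=1$. So if $(y_1,y_2)$ satisfies (2-2), then so do both rows of
$$
Y=\begin{pmatrix}y_1&y_2\\-y_2^*&y_1^*\end{pmatrix}. \tag{2-3}
$$
We also need the functions
$$
\lambda_j(z)=\Big(\frac{z-\alpha_j}{z-\bar\alpha_j}\Big)^{1/4}=1-\frac{ib_j}{2z}+O(z^{-2}),\qquad \lambda=\prod_{j=0}^g\lambda_j. \tag{2-4}
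$$
Each $\lambda_j$ is analytic off $\gamma_j$, with $\lambda_{j+}=i\lambda_{j-}$ on $\gamma_j$ and $\lambda_j^*=\lambda_j^{-1}$.

The next proposition is known [TVZ], [KMM], [BT]. We include a proof, in which the nonvanishing of $\Theta$ comes from a simple case of the vanishing lemma argument of [Z].

**Proposition 2.1.** *We have $\Theta(2\mathbf u_\infty)\neq0$, and $\Theta(\Omega)\ne0$ for all $\Omega\in\mathbb R^g$. The RHP has a solution of the form (2-3), and*
$$
(Y_1)_{12}=-\tfrac12\,b\,f(\Omega). \tag{2-5}
$$
*The solution is smooth in $\Omega$, and $\partial_jY=O(|z-e|^{-1/4})$ at the branchpoints.*

*Proof.* The function $\mu=R/\prod_j(z-\bar\alpha_j)$ is meromorphic on $\mathcal R$. It equals $\lambda^2$ on the main sheet and $-\lambda^2$ on the second. By (2-4), the divisor of $1+\mu$ is
$$
\mathcal D_0+\infty_--\sum_{j=0}^g\bar\alpha_j,
$$
where $\mathcal D_0$ consists of $g$ finite points, none of them a branchpoint. Since $\mu$ changes sign under the exchange of sheets $p\mapsto\hat p$, the divisor $\mathcal D_0$ contains no pair $p+\hat p$. Abel's theorem and (A.1) give $\mathbf u(\mathcal D_0)+\mathcal K=\mathbf u_\infty$. By (T2), the zero divisor of $\Theta(\mathbf u(p)-\mathbf u_\infty)$ is exactly $\mathcal D_0$. Taking $p=\infty_-$ gives $\Theta(2\mathbf u_\infty)\ne0$.

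Let $\varphi$ be any $\Omega$-multiplicative function (see Appendix A) with divisor $\ge-\mathcal D_0$. Let $\varphi_1$ be a branch of $\varphi$ on the main sheet, and $\varphi_2$ its continuation through $\gamma_0$ to the second sheet. A loop that leaves the main sheet through $\gamma_0$ and returns through $\gamma_j$ is homologous to $\mathbf B_j$ modulo $\mathbf A$-cycles, where $\mathbf B_0=0$. Hence $\varphi_{2\pm}=w_j\varphi_{1\mp}$ on $\gamma_j$. It follows that
$$
y_1=\frac{\lambda+\lambda^{-1}}2\,\varphi_1,\qquad y_2=\frac{\lambda-\lambda^{-1}}{2i}\,\varphi_2 \tag{2-6}
$$
satisfy (2-2). The zeros of $1+\mu$ cancel the poles of $\varphi$. Thus the matrix (2-3) meets all conditions of the RHP except possibly the normalization at infinity, where
$$
y_1=\varphi_1(\infty)+O(z^{-1}),\qquad y_2=-\frac{b\,\varphi_2(\infty)}{2z}+O(z^{-2}). \tag{2-7}
$$
Its determinant is entire and bounded, so it equals $|\varphi_1(\infty)|^2$. On the real axis it also equals $|y_1|^2+|y_2|^2$. Therefore $\varphi(\infty_+)=0$ forces $\varphi\equiv0$.

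Suppose that $\Theta(\Omega)=0$. By (T2), $\Omega=\mathbf u(\mathcal D)+\mathcal K$ with $\mathcal D\ge0$ of degree $g-1$. Then $\mathbf u(\mathcal D+\infty_+-\mathcal D_0)=\Omega$. By (T3) there is a nonzero $\varphi$ as above that vanishes at $\infty_+$, a contradiction.

We may therefore take
$$
\varphi(p)=\frac{\Theta(0)}{\Theta(\Omega)}\,\frac{\Theta(\mathbf u(p)-\mathbf u_\infty-\Omega)}{\Theta(\mathbf u(p)-\mathbf u_\infty)},
$$
which is $\Omega$-multiplicative by (T1). Here $\varphi_1(\infty)=1$ and $\varphi_2(\infty)=f(\Omega)$, so (2-7) gives the normalization and (2-5). The last assertion follows from this formula and (2-6). $\square$

The Lax matrix is obtained from $Y$ in the usual way.

**Lemma 2.2.** *Let $M=Y\sigma_3Y^{-1}$. There are polynomials $F=F^*=z^{g+1}+\cdots$ and $G=bf(\Omega)z^g+\cdots$ such that*
$$
M=\frac1R\begin{pmatrix}F&G\\G^*&-F\end{pmatrix},\qquad F^2+GG^*=R^2. \tag{2-8}
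$$

*Proof.* Since $J_j$ anticommutes with $\sigma_3$, we have $M_+=-M_-$ on the cuts. So $RM$ has no jumps, is bounded at the branchpoints, and is $O(z^{g+1})$ at infinity. It is therefore a polynomial. By (2-3) it has the stated form, with $F=R(y_1y_1^*-y_2y_2^*)$ and $G=-2Ry_1y_2$. The leading coefficients follow from (2-1) and (2-5). The last identity is $\det M=-1$. $\square$

## 3. Values of $f$ at the half-periods

**Lemma 3.1.** *If $\Omega=\mathbf h\in\frac12\mathbb Z^g$, then (1-3) holds and $G=G^*$.*

*Proof.* Here every $w_j=\pm1$. The function $\Lambda=\prod_{j=0}^g\lambda_j^{w_j}$ satisfies $\Lambda_+=iw_j\Lambda_-$ on $\gamma_j$. Hence
$$
y_1=\frac{\Lambda+\Lambda^{-1}}2,\qquad y_2=\frac{\Lambda-\Lambda^{-1}}{2i}=-\frac1{2z}\sum_{j=0}^gw_jb_j+O(z^{-2})
$$
satisfy (2-2), and the corresponding matrix (2-3) is the solution of the RHP. Comparing with (2-5) gives (1-3). Since $\Lambda^*=\Lambda^{-1}$, we have $y_1^*=y_1$ and $y_2^*=y_2$, so $G^*=G$. $\square$

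## 4. Critical points of $|f|$

We compute the gradient by differentiating the RHP, as in [BT, Section 4]. The step from (4-1) to (4-2) below is also taken from there. The maximum principle then replaces the divisor analysis of [BT].

**Lemma 4.1.** *For $j=1,\dots,g$,*
$$
b\,\partial_j|f|^2=-\oint_{\mathbf A_j}\frac{\bar fG-fG^*}{R}\,dz. \tag{4-1}
$$

*Proof.* Let $Z=(\partial_jY)Y^{-1}$. It is $O(|z-e|^{-1/2})$ at the branchpoints and equals $\partial_jY_1/z+O(z^{-2})$ at infinity. Since $(\partial_jJ_j)J_j^{-1}=2\pi i\sigma_3$, its only jump is $Z_+-Z_-=2\pi iM_-$ on $\gamma_j$. Contracting a large circle onto $\gamma_j$ gives
$$
\partial_jY_1=-\int_{\gamma_j}M_-\,dz=\frac12\oint_{\mathbf A_j}M\,dz.
$$
The $(1,2)$ entry reads $b\,\partial_jf=-\oint_{\mathbf A_j}G\,dz/R$. Reflection in the real axis reverses $\mathbf A_j$, so $b\,\partial_j\bar f=\oint_{\mathbf A_j}G^*dz/R$. These two formulas give (4-1). $\square$

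*Proof of Theorem 1.1, item 2.* At a half-period, Lemma 3.1 gives (1-3) and shows that the right side of (4-1) vanishes.

Conversely, let $\Omega$ be a critical point with $f(\Omega)\ne0$. The $z^g$ terms in $\bar fG-fG^*$ cancel, so this polynomial has degree at most $g-1$. By (4-1) and (T4),
$$
\bar fG=fG^*. \tag{4-2}
$$
Put $C=|f|^{-1}\operatorname{diag}(\bar f,f)$ and $D=Y^tCY$. Equation (4-2) says that $CM$ is symmetric. Thus both $D$ and $D\sigma_3=Y^t(CM)Y$ are symmetric, and so $D$ is diagonal. As $\det D=1$, we can write $D=\operatorname{diag}(d,d^{-1})$.

The functions $d^{\pm1}$ are analytic off the cuts and $O(|z-e|^{-1/2})$ at the branchpoints, and $|d(\infty)|=1$. The relation $D_+=J_j^tD_-J_j$ becomes
$$
w_j^2\,d_+d_-=1\quad\text{on }\gamma_j,\qquad j=0,\dots,g. \tag{4-3}
$$

Consider $H=|d|+|d^{-1}|$, which is subharmonic off the cuts. By (4-3), the function $s_j=w_jd+(w_jd)^{-1}$ has no jump on $\gamma_j$, so it is analytic near $\gamma_j$. The parallelogram law gives
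$$
|s_j+2|+|s_j-2|=\frac{|w_jd+1|^2+|w_jd-1|^2}{|d|}=2H.
$$
Hence $H$ extends to a subharmonic function on all of $\mathbb C$. It tends to $2$ at infinity, so $H\le2$ by the maximum principle. This forces $|d|\equiv1$, so $d$ is constant.

Now (4-3) shows that $w_j^2$ does not depend on $j$. Since $w_0=1$, every $w_j=\pm1$, that is, $\Omega\in\frac12\mathbb Z^g$. $\square$

## 5. Maximum and minimum of $|f|$

We realize the quaternions $\mathbb H$ as the matrices
$$
q=\begin{pmatrix}\xi&\eta\\-\bar\eta&\bar\xi\end{pmatrix},\qquad \xi,\eta\in\mathbb C,\qquad |q|^2=\det q=|\xi|^2+|\eta|^2.
$$
Every nonzero quaternion is invertible, and the conjugate quaternion $q^\dagger$ is the adjugate of $q$. The traceless quaternions form a Euclidean space $\mathbb R^3$.

The following lemma is classical. Its proof by division with remainder is that of [HSS].

**Lemma 5.1.** *Let $Q(z)$ be a monic polynomial with coefficients in $\mathbb H$. Suppose that $\det Q=N_0\cdots N_n$, where the $N_j$ are distinct monic real quadratics without real roots. Then $Q=(z-q_0)\cdots(z-q_n)$, with $q_j\in\mathbb H$ and $\det(z-q_j)=N_j$.*

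*Proof.* Divide by the real polynomial $N_n$:
$$
Q=SN_n+c_1z+c_0,\qquad S\in\mathbb H[z],\quad c_0,c_1\in\mathbb H.
$$
Taking determinants modulo $N_n$ shows that $N_n$ divides $\det(c_1z+c_0)$. If $c_1=0$, this forces $c_0=0$. Then $N_n^2$ divides $\det Q$, which is impossible.

So $c_1z+c_0=c_1(z-q_n)$ for some $q_n\in\mathbb H$, and $\det(z-q_n)=N_n$. Writing $N_n=(z-q_n^\dagger)(z-q_n)$, we get
$$
Q=\big[S\cdot(z-q_n^\dagger)+c_1\big](z-q_n).
$$
The bracket is monic with determinant $N_0\cdots N_{n-1}$, and we conclude by induction. $\square$

*Proof of Theorem 1.1, items 1 and 3.* Fix any $\Omega\in\mathbb R^g$. By Lemma 2.2,
$$
Q=\begin{pmatrix}F&G\\-G^*&F\end{pmatrix}
$$
is a monic quaternionic polynomial with $\det Q=\prod_{j=0}^g\big((z-a_j)^2+b_j^2\big)$. Factor it by Lemma 5.1. The equality $\det(z-q_j)=(z-a_j)^2+b_j^2$ means that $q_j=a_j-v_j$, where $v_j$ is traceless and $|v_j|=b_j$.

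The coefficient of $z^g$ in $Q$ is $-\sum_j q_j$. Since $F$ has real coefficients, taking traceless parts gives
$$
b\begin{pmatrix}0&f\\-\bar f&0\end{pmatrix}=v_0+\dots+v_g,\qquad |v_j|=b_j. \tag{5-1}
$$
The left side has length $b|f|$. By the triangle inequality, for every $m$,
$$
b_m-\sum_{j\ne m}b_j\ \le\ b\,|f(\Omega)|\ \le\ \sum_{j=0}^gb_j. \tag{5-2}
$$
The upper bound is attained at $\Omega=0$, where $f=1$. If the lower bound is positive, then by (1-3) it is attained at $\mathbf h=(\frac12,\dots,\frac12)$ when $m=0$, and at $\mathbf h=\frac12\mathbf e_m$ when $m\ge1$. Here $\mathbf e_m$ is the $m$-th standard basis vector. $\square$

**Remark 5.2.** The proof of (5-2) uses only the identity $F^2+GG^*=R^2$, with $F$ real and monic of degree $g+1$ and $G=bfz^g+\cdots$. If finite-gap solutions are defined by their polynomial Lax matrices, as in Wright's approach, this identity is part of the setup. The present section alone then proves both inequalities in (5-2), with no RHP and no Riemann surface.

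## Appendix A. Conventions and classical facts on Theta functions

For $j=1,\dots,g$, the cycle $\mathbf A_j$ is a clockwise loop around $\gamma_j$ on the main sheet. The cycles $\mathbf B_j$, passing through $\gamma_0$ and $\gamma_j$, complete these to a canonical homology basis. The holomorphic differentials $\omega=(\omega_1,\dots,\omega_g)^t$ are normalized by $\oint_{\mathbf A_j}\omega_k=\delta_{jk}$. We set
$$
\tau_{kj}=\oint_{\mathbf B_j}\omega_k,\qquad \mathbf u(p)=\int_{\bar\alpha_0}^p\omega,\qquad \Theta(v)=\sum_{n\in\mathbb Z^g}e^{\pi i\,n^t\tau n+2\pi i\,n^tv}.
$$
The vector $\mathbf u_\infty$ is computed along the main sheet. Equalities involving Abel maps of divisors are understood modulo $\mathbb Z^g+\tau\mathbb Z^g$. In particular, $\mathbf u(\hat p)=-\mathbf u(p)$.

As in [BT], the $\mathbf B$-cycles are chosen so that the vector of Riemann constants is the half-period
$$
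\mathcal K=\sum_{j=1}^g\mathbf u(\bar\alpha_j),\qquad 2\mathcal K=0. \tag{A.1}
$$
This holds for the standard basis attached to the ordering $\bar\alpha_0,\alpha_0,\dots,\bar\alpha_g,\alpha_g$ of the branchpoints [FK, Chapter VII].

We call a multivalued meromorphic function on $\mathcal R$ *$\Omega$-multiplicative* if it is unchanged along each $\mathbf A_j$ and is multiplied by $e^{2\pi i\Omega_j}$ along $\mathbf B_j$. The following facts are in [FK, Chapters III and VI].

**(T1)** The function $\Theta$ is even and $\mathbb Z^g$-periodic, and $\Theta(v+\tau\mathbf e_j)=e^{-2\pi iv_j-\pi i\tau_{jj}}\Theta(v)$.

**(T2)** (Riemann.) We have $\Theta(v)=0$ if and only if $v=\mathbf u(\mathcal D)+\mathcal K$ for some divisor $\mathcal D\ge0$ of degree $g-1$. A divisor $\mathcal D\ge0$ of degree $g$ that contains no pair $p+\hat p$ is nonspecial, and it is the zero divisor of $\Theta(\mathbf u(p)-\mathbf u(\mathcal D)-\mathcal K)$.

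**(T3)** (Abel.) A divisor $\mathcal E$ of degree zero is the divisor of a nonzero $\Omega$-multiplicative function if and only if $\mathbf u(\mathcal E)=\Omega$. The case $\Omega=0$ is the usual Abel theorem. As in that case, the function is the exponential of an integral of the third kind.

**(T4)** If $P$ is a polynomial of degree at most $g-1$, then $P\,dz/R$ is a holomorphic differential. If all its $\mathbf A$-periods vanish, then $P=0$.
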